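\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Lie}{\operatorname{Lie}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\subjclass[2020]{11G10, 11G50, 11J25, 14G40, 14K12}

\begin{document}

\title[Integral torsion points over totally real fields]{Integral torsion points on abelian varieties over totally real fields}
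\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ih's conjecture on integral torsion points for every abelian variety over a totally real field, provided that the points generate Galois extensions and the divisor has no symmetries. A general member of any very ample linear system is such a divisor. For example, if $E/\qq$ is an elliptic curve without complex multiplication, then only finitely many bases of the groups $E[N]$ are $S$-integral with respect to a general curve in $E\times E$. The main step is logarithmic equidistribution of Galois orbits at the archimedean places. It rests on a power-saving improvement of Liouville's inequality for torsion points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{torsion coset} in an abelian variety we mean an irreducible component of an algebraic subgroup. The following conjecture is stated in \cite[\S3]{bir}.

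\medskip
\noindent\textbf{Ih's conjecture.} \emph{Consider an abelian variety $A$ over a number field $K$, an integral model of $A$, and a finite set $S$ of places of $K$ containing the archimedean ones. If some component of an effective divisor $D$ on $A_{\overline K}$ is not a torsion coset, then the torsion points that are $S$-integral with respect to $D$ lie in a proper Zariski closed subset.}
\medskip

A point is $S$-integral if its closure in the model does not meet that of $D$ above any place outside $S$. Changing the model amounts to enlarging $S$, so we will not mention it again.

Baker, Ih and Rumely \cite{bir} settled the case of elliptic curves, using linear forms in logarithms. De Jong, Looper and Shokrieh \cite{djls} proved an analogue over global function fields. They observed that over number fields exactly one ingredient is lacking, namely equidistribution of Galois orbits at the archimedean places for test functions with a logarithmic pole along $D$. Averages of such functions over the whole group $A[N]$ are studied in \cite{djlas}. On algebraic tori the missing ingredient was supplied by Dimitrov and Habegger \cite{dh} for the \emph{essentially atoral} divisors, refining work of Lind, Schmidt and Verbitskiy \cite{lsv}. We know of no earlier result of this kind for an irreducible ample divisor on an abelian variety of dimension at least two.

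\subsection{Our main result}
Let $k$ be a totally real number field, and let $A$ be an abelian variety over $k$ of dimension $g\ge2$.

\begin{defn}
A point $x\in A(\overline k)$ is \emph{normal} if $k(x)/k$ is Galois. An irreducible divisor $D$ on $A_{\overline k}$ is \emph{asymmetric} if its stabilizer is trivial and the following holds. Whenever $\alpha(D)=[q](D^\iota)$ for an isogeny $\alpha\in\End(A_{\overline k})$, an integer $q\ge1$ and a complex conjugation $\iota\in\Gal(\overline k/k)$, one has $\alpha=[q]$ and $D^\iota=D$.
\end{defn}

Every torsion point of a split torus is normal. If $A=B^r$ with $r\ge2\dim B$, then every tuple that generates some $B[N]$ is normal, and these tuples are dense. Asymmetry replaces atorality. It holds when $D$ is defined over $k$ and has no non-trivial birational automorphism. In particular it holds for all $k$-rational members of a dense open subset of any very ample linear system (Proposition~\ref{prop:general}).

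\begin{mainthm}
Let $A$ be an abelian variety of dimension at least two over a totally real number field $k$. Let $D$ be an effective divisor on $A_{\overline k}$ with an asymmetric component, and let $S$ be a finite set of places of $k$. Then the normal torsion points that are $S$-integral with respect to $D$ are not Zariski dense.
\end{mainthm}

A sequence in an irreducible variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. Let $K/k$ be a finite extension over which $D$ is defined, and write $\Orb(x)$ for the $\Gal(\overline k/K)$-orbit of $x$. We say that a generic sequence $(x_n)$ is \emph{logarithmically equidistributed along $D$} if
\begin{equation}\label{eq:logequi}
\lim_{n\to\infty}\frac1{\#\Orb(x_n)}\sum_{y\in\Orb(x_n)}\lambda_v(y)=\int_{A_v^{\mathrm{an}}}\lambda_v\,\mathrm d\mu_v
\end{equation}
for every place $v$ of $K$ and every local height $\lambda_v$ for $D$ at $v$. Here $\mu_v$ is the canonical probability measure, which is Haar measure when $v$ is archimedean.

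\begin{introthm}\label{thm:A}
Every generic sequence of normal torsion points of $A$ is logarithmically equidistributed along every asymmetric divisor.
\end{introthm}

For level structures we obtain finiteness, and the hypothesis of asymmetry can be weakened or removed.

\begin{introthm}\label{thm:B}
Let $B/k$ be a polarized abelian variety of dimension $b$ with $\End(B_{\overline k})=\zz$, and let $D$ be an irreducible ample divisor on $B^{2b}_{\overline k}$. Let $x_n\in B^{2b}(\overline k)$ be a basis of $B[N_n]$, where $N_n\to\infty$. Assume one of the following.
\begin{itemize}
\item[(i)] A relation $\alpha(D)=[q](D^\iota)$ as above holds only with $\alpha=\pm[q]$.
\item[(ii)] We have $b\ge2$, and the Weil pairings of the coordinates of $x_n$ form a generic sequence in $\mathbb G_m^{b(2b-1)}$.
\end{itemize}
Then $(x_n)$ is logarithmically equidistributed along $D$, and for each $S$ only finitely many $x_n$ are $S$-integral with respect to $D$.
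\end{introthm}

\subsection{Ingredients of the proof}
The passage from Theorem~\ref{thm:A} to the Main Theorem follows \cite{bir,djls}, and so does the treatment of the finite places. At an archimedean place, Liouville's inequality allows a conjugate $y$ of $x$ to lie within $\exp(-c\,[K(x):K])$ of $D$. A single such conjugate would destroy \eqref{eq:logequi}.

If $y$ is close to $D$, then $(y,\overline y)$ is close to $D\times D^\iota$, which has codimension two. For normal $x$ this pair is defined over $K(x)$, and in codimension two Liouville's inequality can be improved. On a torus $\overline y=y^{-1}$, so all these pairs form one Galois orbit. On an abelian variety complex conjugation is in general not central. The pairs then fall into many orbits, and each orbit might carry a small part of the error. Most of our work goes into excluding this. Theorem~\ref{thm:bounded} shows, over any number field and for any irreducible ample $D$, that the error is carried by boundedly many conjugates. Its proof uses Habegger's counting theorem \cite{hab} and R\'emond's bound in the Mordell--Lang theorem \cite{remond}.

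\subsection{A Liouville type result}
The Diophantine core of the paper is Theorem~\ref{thm:liouville}. It saves a power of the order of a torsion point in Liouville's inequality, for subschemes that meet torsion cosets in codimension at least two. The idea of applying Siegel's lemma to several torsion points with a common field of definition is due to Dimitrov \cite{dim}, who bounded in this way the number of exceptional points of given order on a torus. We combine it with spanning sets of the kind introduced by Looper \cite{looper} (see also \cite{yap}), and with Hindry's method \cite{hindry} for the Manin--Mumford conjecture.

\subsection{Back to the full conjecture}
We do not prove Ih's conjecture in full. For instance, when the Galois image of $A$ is open in $\mathrm{GSp}_{2g}(\widehat\zz)$, torsion points of large order are not normal, and our theorems have content only for powers of $A$. On the other hand, the full conjecture is equivalent to its special case of normal points over $\qq$ (Proposition~\ref{prop:reduction}). So what remains is to remove the hypothesis on $D$ from the Main Theorem, in particular for divisors that are not ample.

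\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects known results. Part~\ref{part1} (\S\S\ref{sec:aux}--\ref{sec:near}) contains the Diophantine estimates, which hold over any number field. Part~\ref{part2} (\S\S\ref{sec:asym}--\ref{sec:main}) brings in complex conjugation and proves the theorems stated above.

\section{Preliminaries}\label{sec:prelim}

Here and in Part~\ref{part1}, $K$ is a number field with a fixed embedding $\overline K\subset\cc$, and $\Orb$ denotes orbits under $\Gal(\overline K/K)$. Let $G/K$ be an abelian variety of dimension $g\geq1$. We embed $G\subset\pp^r$ by the complete linear system of $L$, the cube of a symmetric ample line bundle. This embedding is projectively normal. The degree of a closed subset is the sum of the degrees of its components. For $\phi\in\End(G_{\overline K})$, let $\|\phi\|$ be the operator norm on $\Lie G(\cc)$ for the Riemann form of $L$. We write $t^+=\max(t,0)$.

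\subsection{Distances}
Let $d\le1$ be the chordal distance on $\pp^r(\cc)$, with $d(\cdot,\emptyset)=1$. For a closed subscheme $X\subset G_{\overline K}$, cut out by forms $P_i$, put
\[
\ell_X(y)=-\log d(y,X),\qquad \lambda_X(y)=-\log\max_i\frac{|P_i(y)|}{\|y\|^{\deg P_i}} .
\]
Up to bounded functions, $\lambda_X$ depends only on $X$ and commutes with pullback. It takes sums of ideals to minima, and products of ideals to sums \cite{silverman}. The \L ojasiewicz inequality gives $\ell_X-O(1)\le\lambda_X\ll\ell_X+1$.

Given points $x_n$ and subsets $O_n\subseteq\Orb(x_n)$, we call a function $f\ge0$ \emph{uniformly integrable on $(O_n)$} if
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{\#\Orb(x_n)}\sum_{y\in O_n,\ f(y)\ge R}f(y)=0 .
\]

\subsection{Torsion points}
By the Manin--Mumford theorem \cite{raynaud}, the Zariski closure of a set of torsion points is a finite union of torsion cosets. The Galois orbits of a generic sequence of torsion points are equidistributed with respect to $\mu_v$ at every place $v$, for continuous test functions \cite{suz,yuan}. We also use the following theorem of Serre, see \cite[Th\'eor\`eme~3]{wint}.

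\begin{thm}\label{thm:serre}
There is an integer $c_0\ge1$ such that, for every $N$ and every $a\in(\zz/N)^\times$, some element of $\Gal(\overline K/K)$ acts on $G[N]$ as $a^{c_0}$.
\end{thm}

For each $\epsilon>0$ the group of $c_0$-th powers in $(\zz/N)^\times$ has order $\gg_\epsilon N^{1-\epsilon}$. So a torsion point $z$ of order $N$ satisfies
\begin{equation}\label{eq:degree}
[K(z):K]\gg N^{1/2}.
\end{equation}

\subsection{Complexity}
Let $\Delta\ge2$. A subset of a real affine space has \emph{complexity at most $\Delta$} if it is a Boolean combination of at most $\Delta$ sets $\{P>0\}$, where $P$ has degree at most $\Delta$ and integer coefficients of absolute value at most $e^\Delta$. We view $\pp^r(\cc)$ as the real algebraic set of Hermitian projectors of rank one. Every subvariety defined over $\overline K$ has finite complexity. The number of variables will always be bounded, and the constants $O(1)$ below depend on it.

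\begin{itemize}
\item[(E1)] A set obtained from sets of complexity at most $\Delta$ by a first-order formula of bounded length has complexity $\Delta^{O(1)}$. This is quantifier elimination \cite[Theorem~14.16]{bpr}.
\item[(E2)] A Zariski closed $Z\subset\pp^r(\cc)$ of complexity at most $\Delta$ has degree $\Delta^{O(1)}$. Its isolated points are algebraic, of degree and logarithmic height $\Delta^{O(1)}$.
\item[(E3)] Let $f_1,f_2$ be continuous functions from a compact set to $[0,1]$, with graphs of complexity at most $\Delta$. If $f_1$ vanishes wherever $f_2$ does, then $-\log f_2\le\Delta^{O(1)}(1-\log f_1)$.
\item[(E4)] If $\|\phi\|\le\Delta$, then $\ker\phi$ has complexity $\Delta^{O(1)}$, with exponent depending on $G$.
\end{itemize}

For the degree in (E2), intersect with general linear spaces and use the polynomial bound for the number of connected components \cite[Chapter~7]{bpr}. By (E1), each real coordinate of an isolated point lies in a finite subset of $\rr$ of complexity $\Delta^{O(1)}$, and so is a root of one of the nonzero polynomials defining that set.

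Statement (E3) is an effective \L ojasiewicz inequality, compare \cite{solerno}. The function $\mu(t)=\min(\{1\}\cup\{f_2(w):f_1(w)\ge t\})$ is positive and non-decreasing on $(0,1]$. By (E1) it satisfies $P(t,\mu(t))=0$ for an integer polynomial $P$ of degree and logarithmic height $\Delta^{O(1)}$, and we may assume $P(t,0)\not\equiv0$. For suitable $\Delta'=\Delta^{O(1)}$ and $t\le e^{-\Delta'}$ we get $t^{\Delta'}/2\le|P(t,0)|\le e^{\Delta'}\mu(t)$. Monotonicity takes care of larger $t$.

For (E4), express $\phi$ in a basis of $\End(G_{\overline K})$. The coefficients are $O(\Delta)$, so by (E1) it suffices to treat the graph of $[q]$. We reach $[q]$ by $O(\log q)$ doublings and additions of the identity. With a fixed complete system of addition laws, each step multiplies the number of formulas, their degrees and their logarithmic heights by at most a constant.

\part{Proximity of torsion at an archimedean place}\label{part1}

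The goal of this part is Theorem~\ref{thm:bounded}. In \S\ref{sec:aux} we construct a form of small height that vanishes to high order in codimension two. In \S\ref{sec:liouville} we deduce the improvement of Liouville's inequality, and in \S\ref{sec:near} we apply it to ample divisors.

\section{An auxiliary form}\label{sec:aux}

Let $\Phi=(\Phi_0,\dots,\Phi_r)$ be quartic forms over $K$, without common zero on $G$, that induce $[2]$. Let $\Phi^{(j)}$ be the $j$-th iterate. Put $e_0=4g+1$ and $M_J=e_0(4^J-1)/3$. Let $\mathcal B_J$ be the set of products $\prod_{j=0}^{J-1}m_j(\Phi^{(j)})$, where each $m_j$ is a monomial of degree $e_0$.

\begin{lem}\label{lem:span}
For $J\ge1$, the set $\mathcal B_J$ spans $H^0(G,L^{M_J})$.
\end{lem}
\begin{proof}
For $J=1$ this is projective normality. If $t>g4^J$, then $H^i(G,L^{t-i4^J})=0$ for all $i\ge1$. So the direct image of $L^t$ under the finite map $\Phi^{(J)}\colon G\to\pp^r$ is $0$-regular in the sense of Castelnuovo and Mumford. Hence $H^0(G,L^{t+4^J})=\sum_i\Phi^{(J)}_iH^0(G,L^t)$. As $M_J>g4^J$, we can apply this $e_0$ times to pass from $J$ to $J+1$.
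\end{proof}

Let $\Pi_a$ be the hyperplane $\sum_ia^iX_i=0$. A point of $\pp^r$ lies on at most $r$ of these hyperplanes.

\begin{lem}\label{lem:sample}
Let $Z\subset\pp^r(\cc)$ be non-empty and Zariski closed, and let $Q\ge r(M+2)\deg Z$. Let $\mathcal P$ consist of the isolated points of all sets $Z\cap\Pi_{a_1}\cap\dots\cap\Pi_{a_j}$ with $0\le j\le\dim Z$ and $a_i\in\{1,\dots,Q\}$. Then a form of degree at most $M$ that vanishes on $\mathcal P$ vanishes on $Z$.
\end{lem}
\begin{proof}
We use induction on $\dim Z$. Components of dimension zero lie in $\mathcal P$. At least $r(M+1)\deg Z$ of the $\Pi_a$ contain no component of $Z$. For these, the form vanishes on $Z\cap\Pi_a$ by induction. On a component $Y$ of positive dimension it therefore vanishes along more than $M\deg Y$ prime divisors. By B\'ezout's theorem it vanishes on $Y$.
\end{proof}

\begin{prop}\label{prop:aux}
There is a constant $C$, depending only on $G\subset\pp^r$ and $K$, with the following property. Let $T\ge2$ be an integer and let $H\subset G_\cc$ be an irreducible subvariety of dimension $h\ge1$. Let $Z\subset G(\cc)$ be Zariski closed, of complexity at most $T$, and either empty or of dimension at most $h-2$. Then there is a form $F$ over $K$ of degree at most $T^C$, not vanishing identically on $H$, such that
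\begin{equation}\label{eq:aux}
\frac1{\#\Orb(z)}\sum_{y\in\Orb(z)}\bigl(\ell_Z(y)-T^C\bigr)^+\le C\,\frac{\log T}{T}
\end{equation}
for every torsion point $z$ with $F(z)\ne0$.
\end{prop}
\begin{proof}
We may assume $Z\ne\emptyset$. Let $a$ be a large constant, and choose $M=M_J$ with $T^a\le M\le5T^a$. The Hilbert function of $H$ in degree $M$ is at least $R=\binom{M+h}{h}$. By Lemma~\ref{lem:span} there are $b_1,\dots,b_R\in\mathcal B_J$ that are linearly independent on $H$. Their coefficients have logarithmic height $O(M)$ and complex absolute value $e^{O(M)}$.

We look for $F=\sum u_ib_i$, with $u\in\zz^R\setminus\{0\}$, whose partial derivatives of order less than $T$ all vanish on $Z$. It suffices that they vanish on the set $\mathcal P$ of Lemma~\ref{lem:sample}, taken with $Q=r(M+2)\deg Z$. Put $T_1=T+\log M$. By (E2) and B\'ezout's theorem, $\mathcal P$ has at most $T_1^{O(1)}M^{h-2}$ points, each of degree and height $T_1^{O(1)}$. Together with their conjugates over $\qq$, our conditions form a system of $E\le T_1^cM^{h-2}$ linear equations of logarithmic height at most $T_1^cM$. Here $c$ does not depend on $a$. For $a$ large we have $E\le R/2$, and Siegel's lemma \cite{bv} gives a nonzero integer solution with
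\[
\log\max_i|u_i|\le\frac{E}{R-E}\,(T_1^cM+\log R)\le1 .
\]
The form $F$ does not vanish on $H$. Taylor expansion at the point of $Z$ nearest to $y$ shows that
\begin{equation}\label{eq:taylor}
|F(y)|\le e^{O(M)}\,d(y,Z)^T\,\|y\|^M .
\end{equation}

For each place $w$ of $K$, define $g_w=\lim_j4^{-j}\log\|\Phi^{(j)}\|_w$ on the affine cone over $G$. Then $g_w\circ\Phi=4g_w$ and $|g_w-\log\|\cdot\|_w|\le c_w$, where $c_w=0$ for almost all $w$. Hence $\log|b_i|_w\le Mg_w+e_0Jc_w$. So the function $f_w=\log|F|_w-Mg_w$ on $G$ is at most $A_w$, where $A_w=e_0Jc_w$ at the finite places and $A_w=e_0Jc_w+\log(3R)$ at the infinite ones. Note that $\sum_wA_w\ll\log T$.

Let $z$ be torsion with $F(z)\ne0$. Its canonical height is zero, so the product formula gives $\sum_w[K_w:\qq_w]\sum_{y\in\Orb(z)}f_w(y)=0$. At our archimedean place $v$ it follows that
\[
\sum_{y\in\Orb(z)}(A_v-f_v(y))\ll\#\Orb(z)\log T .
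\]
Each term on the left is non-negative, and is at least $T\ell_Z(y)-O(M)$ by \eqref{eq:taylor}. Dividing by $T$ gives \eqref{eq:aux}.
\end{proof}

\begin{cor}\label{cor:codim2}
Let $(z_n)$ be a sequence of torsion points that is generic in an irreducible subvariety $H\subset G_{\overline K}$. Let $Z\subset G_{\overline K}$ be closed with $\dim Z\le\dim H-2$. Then $\ell_Z$ is uniformly integrable on $(\Orb(z_n))$. In particular $\ell_Z(z_n)=o([K(z_n):K])$.
\end{cor}
\begin{proof}
For each large $T$, we have $F(z_n)\ne0$ for almost all $n$. Now let $T\to\infty$ in \eqref{eq:aux}. For the last assertion, note that $[K(z_n):K]\to\infty$ by \eqref{eq:degree}.
\end{proof}

\section{A Liouville type result}\label{sec:liouville}

The auxiliary form may vanish at the point that interests us. The next lemma, which follows the method of \cite{hindry}, shows that the point then lies in a smaller subgroup of controlled size.

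\begin{lem}\label{lem:hindry}
Assume that all endomorphisms of $G$ are defined over $K$. Let $z$ be a torsion point of order $N$ and let $\Delta\ge\max(2,\log N)$. Let $X\ni z$ be a closed subset of $G$, defined over $K$, of degree at most $\Delta$. Then there is $\phi\in\End(G)$ with $\|\phi\|\le\Delta^{O(1)}$, $\phi(z)=0$ and $z+(\ker\phi)^\circ\subseteq X$.
\end{lem}
\begin{proof}
Choose a prime $p\nmid N$ with $p\ll\Delta$, and put $q=p^{c_0}$. By Theorem~\ref{thm:serre}, $qz$ is conjugate to $z$. Let $V$ be a $K$-irreducible component of $X$ through $z$, so that $qz\in V$.

If $[q]V\not\subseteq V$, there is a form $P$ over $K$ of degree at most $\deg V$ that vanishes on $V$ but not on $[q]V$. Then $[q]^*P$ vanishes at $z$ but not on $V$. Replace $V$ by a $K$-irreducible component through $z$ of $V\cap\{[q]^*P=0\}$. The dimension drops, and the new degree is at most $q^2(\deg V)^2$. After at most $g$ steps we have $[q]V=V$ and $\deg V\le\Delta^{O(1)}$.

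A geometric component of $V$ through $z$ is now fixed by a power of $[q]$. So it equals $z+B$ for an abelian subvariety $B$ \cite[Lemme~10]{hindry}. Let $e\le\deg B$ be the exponent of the polarization $L|_B$. Then $e$ times the orthogonal projection with kernel $\Lie B$ is an endomorphism $\psi$ of $G$ \cite[\S5.3]{bl}. As $B$ is defined over $K$, all geometric components of $V$ are translates of $B$. Thus $\psi(z)$ has at most $\deg V$ conjugates, and by \eqref{eq:degree} its order $t$ is $\ll(\deg V)^2$. Take $\phi=t\psi$.
\end{proof}

For a prime divisor $W$ of a torsion coset $H$, let $\ord_WX\in[0,\infty]$ be the order of vanishing along $W$ of the ideal $I_X\mathcal O_H$.

\begin{thm}\label{thm:liouville}
Let $X_1,\dots,X_s,Y_1,\dots,Y_s$ be closed subschemes of $G_{\overline K}$, and put $Y=\bigcup Y_j$. Assume that for every torsion coset $H\not\subseteq Y$ of positive dimension and every prime divisor $W\subset H$, there is a $j$ with $\ord_WX_j\le\ord_WY_j$. Then there is $\kappa>0$ such that
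\[
\min_j\bigl(\lambda_{X_j}(z)-\lambda_{Y_j}(z)\bigr)\le[K(z):K]\,N^{-\kappa}
\]
for every torsion point $z\notin Y$ of sufficiently large order $N$.
\end{thm}
\begin{proof}
We may enlarge $K$ so that all endomorphisms are defined over $K$. On $G(\cc)\setminus Y$ put $\Lambda=\min_j(\lambda_{X_j}-\lambda_{Y_j})^+$. The function $e^{-\Lambda}$ is continuous, and its graph has finite complexity.

Let $\Delta\ge\max(2,\log N)$, and let $\phi$ be an endomorphism with $\|\phi\|\le\Delta$, $\phi(z)=0$ and $h=\dim\ker\phi\ge1$. Let $\Sigma\subset G(\cc)\times[0,1]$ be the closure of the graph of $e^{-\Lambda}$ over $\ker\phi\setminus Y$, and put $Z=\{w:(w,0)\in\Sigma\}$. By (E1) and (E4), both sets have complexity $\Delta^{O(1)}$.

\smallskip\noindent\textbf{Claim 1.} The set $Z$ is Zariski closed, and is empty or of dimension at most $h-2$.

\noindent\emph{Proof of Claim 1.} Let $H\not\subseteq Y$ be a component of $\ker\phi$, and let $\pi\colon\widetilde H\to H$ be the blow-up of $\prod_j(I_{X_j}+I_{Y_j})\mathcal O_H$. Each factor becomes invertible on $\widetilde H$, so we can write $I_{X_j}\mathcal O_{\widetilde H}=J_j\cdot(I_{X_j}+I_{Y_j})$ with an ideal $J_j$. Let $V\subseteq\widetilde H$ be cut out by $\sum_jJ_j$. Then $\Lambda\circ\pi=\lambda_V+O(1)$ on the dense subset $\pi^{-1}(H\setminus Y)$ of the compact space $\widetilde H(\cc)$. Hence $Z\cap H=\pi(V)$. The map $\pi$ is an isomorphism over the generic point of any prime divisor of $H$, and by hypothesis some $J_j$ is the unit ideal there. So $\pi(V)$ contains no prime divisor of $H$. This proves Claim~1.

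\smallskip\noindent\textbf{Claim 2.} There is a constant $C_1\ge2$, independent of $z$, $\phi$ and $\Delta$, such that one of the following holds:
\begin{itemize}
\item[(a)] $\Lambda(z)\le\Delta^{C_1}+[K(z):K]/\Delta$;
\item[(b)] there is $\phi'$ with $\|\phi'\|\le\Delta^{C_1}$, $\phi'(z)=0$ and $\dim\ker\phi'<h$.
\end{itemize}

\noindent\emph{Proof of Claim 2.} Apply (E3) on $\Sigma$ to $d(\cdot,Z)$ and the last coordinate. This gives $\Lambda(z)\le\Delta'(1+\ell_Z(z))$ with $\Delta'=\Delta^{O(1)}$. Choose $T=\Delta^{O(1)}$, exceeding the complexity of $Z$, such that $\Delta'C\log T/T\le1/\Delta$. Let $F$ be given by Proposition~\ref{prop:aux} for $H=z+(\ker\phi)^\circ$. If $F(z)\ne0$, then \eqref{eq:aux} gives (a). If $F(z)=0$, apply Lemma~\ref{lem:hindry} to $\ker\phi\cap\{F=0\}$, which has degree $\Delta^{O(1)}$. We obtain $\phi'$ with $z+(\ker\phi')^\circ\subseteq H\cap\{F=0\}\subsetneq H$, and so (b) holds. This proves Claim~2.

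\smallskip
Put $\eta=1/(4gC_1^g)$. Start with $\phi=0$ and $\Delta=N^\eta$, and replace $(\phi,\Delta)$ by $(\phi',\Delta^{C_1})$ as long as (b) holds. This happens at most $g$ times, so we always have $\Delta\le N^{1/(4g)}$. An isogeny of norm at most $N^{1/(4g)}$ has degree at most $N^{1/2}$ and cannot kill $z$. Hence (a) holds at some stage, with $\Delta\ge N^\eta$ and $\Delta^{C_1}\le N^{1/4}$. In view of \eqref{eq:degree}, we may take $\kappa=\eta/2$.
\end{proof}

\section{Torsion points near an ample divisor}\label{sec:near}

In this section $A/K$ is an abelian variety of dimension $g\ge2$, and $D$ is a geometrically irreducible ample divisor defined over $K$. Let $D^\sharp$ be the union of the torsion points on $D$ and of all translates of nonzero abelian subvarieties that are contained in $D$. Let $\vartheta$ be an entire function on $\Lie A(\cc)$ with divisor $\exp^*D$. Fix a closed ball $\mathcal K\subset\Lie A(\cc)$ containing the $2$-neighborhood of a fundamental domain.

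\subsection{Geometry of $D$}

\begin{lem}\label{lem:jets}
The set $D^\sharp$ is Zariski closed, defined over $\overline K$, and of dimension at most $g-2$. There is an integer $m\ge1$ such that
\begin{equation}\label{eq:jets}
\max_{0\le i\le m}|\partial_\xi^i\vartheta(u)|\gg d(\exp u,D^\sharp)^m
\end{equation}
for all $u\in\mathcal K$ and all unit vectors $\xi\in\Lie A(\cc)$.
\end{lem}
\begin{proof}
Consider the pairs $(w,\xi)\in A\times\pp(\Lie A)$ such that a local equation of $D$ and its first $m$ derivatives along $\xi$ vanish at $w$. These closed sets decrease with $m$, so they stabilize. The limit consists of the pairs with $w+\exp(\cc\xi)\subseteq D$. The Zariski closure of $\exp(\cc\xi)$ is an abelian subvariety. So the projection of the limit to $A$ is the union of the translates of nonzero abelian subvarieties in $D$, and this union is closed.

Suppose that the union is all of $D$. There are only countably many abelian subvarieties $B\ne0$, so one of the closed sets $\{w:w+B\subseteq D\}$ equals $D$. This contradicts ampleness. By the Manin--Mumford theorem, only finitely many torsion points of $D$ lie outside the union. Finally, the left side of \eqref{eq:jets} vanishes only above $D^\sharp$. So \eqref{eq:jets} follows from the \L ojasiewicz inequality for subanalytic functions, after increasing $m$.
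\end{proof}

We write $p_j\colon A^s\to A$ for the projections.

\begin{lem}\label{lem:graph}
Let $D_1,\dots,D_s$ be irreducible ample divisors on $A_{\overline K}$, and let $H\subseteq A^s$ be a torsion coset with $p_1(H)\not\subseteq D_1$. Let $W\subset H$ be a prime divisor such that $p_j(W)\subseteq D_j$ and $p_j(W)\not\subseteq D_j^\sharp$ for all $j$. Then there are $q\ge1$ and $\alpha_j\in\End(A_{\overline K})$ with $qp_j=\alpha_jp_1$ on $H$ for all $j$.
\end{lem}
\begin{proof}
Write $H=t+H_0$ with $t$ torsion and $H_0$ an abelian subvariety. Let $B$ be the identity component of $\ker(p_1|_{H_0})$. The set $H\cap p_1^{-1}(D_1)$ is stable under $B$, and $W$ is one of its components, so $W+B=W$. Then $p_j(W)+p_j(B)\subseteq D_j$, which forces $p_j(B)=0$ for all $j$. Thus $p_1|_{H_0}$ has finite kernel. By Poincar\'e reducibility there is a homomorphism $\rho\colon A\to H_0$ with $\rho p_1=[q]$ on $H_0$ for some $q\ge1$. Put $\alpha_j=p_j\rho$, and multiply $q$ and the $\alpha_j$ by the order of $t$.
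\end{proof}

\subsection{Three ranges of proximity}
We begin with the points that are closest to $D$.

\begin{prop}\label{prop:deep}
There are an integer $s$ and constants $C_0,\kappa>0$ with the following property. If $y_1,\dots,y_s\notin D^\sharp$ are distinct torsion points of the same sufficiently large order $N$, then
\[
\min_j\bigl(\ell_D(y_j)-C_0\,\ell_{D^\sharp}(y_j)\bigr)\le[K(y_1,\dots,y_s):K]\,N^{-\kappa}.
\]
\end{prop}
\begin{proof}
Let $\Gamma\subset A(\overline K)$ be a subgroup of finite rank. By R\'emond's theorem \cite{remond}, $D\cap\Gamma$ is covered by translates of abelian subvarieties contained in $D$, whose number is bounded in terms of $A$, $D$ and the rank of $\Gamma$. So we can choose $s$ with $\#(\Gamma\cap D\setminus D^\sharp)<s$ whenever $\Gamma$ has rank at most $4g^2$.

On $G=A^s$ put $X_j=p_j^{-1}(D)$. Let $Y_j$ be defined by the $2m$-th power of the product of the ideals of $p_j^{-1}(D^\sharp)$ and of all diagonals $\{w_a=w_b\}$ with $a<b$. We check the hypothesis of Theorem~\ref{thm:liouville}. Suppose that $W\subset H\not\subseteq Y$ satisfies $\ord_WX_j>\ord_WY_j$ for all $j$.

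The torsion coset $p_j(H)$ is not contained in $D^\sharp$, hence not in $D$. So $0<\ord_WX_j<\infty$. Orders along $W$ can be computed on a curve $t\mapsto w+\exp(t\xi)$ in $H$ that meets $W$ transversally at a general point. The $j$-th projection of this curve is then non-constant. Applying \eqref{eq:jets} along it and letting $t\to0$, we find
\[
\ord_WX_j\le m+m\,\ord_Wp_j^{-1}(D^\sharp).
\]
If $W\subseteq Y_j$, the right side is at most $\ord_WY_j$, contrary to our assumption. Hence $W\not\subseteq Y$, and there is a point $w\in W(\overline K)$ with $s$ distinct coordinates, all in $D\setminus D^\sharp$. By Lemma~\ref{lem:graph} they lie in the division hull of $\End(A_{\overline K})w_1$. This group has rank at most $4g^2$, which contradicts the choice of $s$.

Now apply Theorem~\ref{thm:liouville} to $z=(y_1,\dots,y_s)$. Distinct points of $A[N]$ are at distance $\gg1/N$, so $\lambda_{Y_j}(z)\ll\ell_{D^\sharp}(y_j)+\log N$. By \eqref{eq:degree}, the term $\log N$ is absorbed on decreasing $\kappa$.
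\end{proof}

In the next two proofs we identify $A(\cc)$ with $\rr^{2g}/\zz^{2g}$. The flat distance is comparable to $d$.

\begin{prop}\label{prop:middle}
For each $\epsilon>0$ there is $C_1>0$ such that, for all $N\ge2$, at most $C_1N^\epsilon$ points $y\in A[N]\setminus D$ satisfy $\ell_D(y)\ge C_1\max(\log N,\ell_{D^\sharp}(y))$.
\end{prop}
\begin{proof}
The compact set $X=\exp^{-1}(D)\cap[-1,2]^{2g}$ is definable in the polynomially bounded o-minimal structure $\rr_{\mathrm{an}}$. Let $X^{\mathrm{alg}}$ be the union of its connected semi-algebraic subsets of positive dimension. An analytic semi-algebraic arc in $X$ lies on an irreducible complex algebraic curve in $\exp^{-1}(D)$. By Ax's theorem \cite{ax}, the Zariski closure of the image of that curve in $A$ is a translate of an abelian subvariety. Hence $\exp(X^{\mathrm{alg}})\subseteq D^\sharp$, as in \cite{pz}.

Habegger's theorem \cite[Theorem~2]{hab} provides $c\ge1$ and $\theta\in(0,1]$ such that the following holds for all $\tau\ge1/\theta$ and $N\ge1$. At most $cN^{\epsilon/2}$ rational points of height at most $N$ lie within $N^{-\tau}$ of $X$ without lying within $N^{-\theta\tau}$ of $X^{\mathrm{alg}}$.

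Let $y$ be as in the statement, and represent it by a rational point of $[0,1)^{2g}$. Let $\tau$ be the power of $2$ with $2\tau\log N\le\ell_D(y)<4\tau\log N$. Then $\tau\ge C_1/4$ and $\ell_{D^\sharp}(y)\le(4\tau/C_1)\log N$. For $C_1$ large, $y$ is therefore one of the points just counted. Liouville's inequality gives $\ell_D(y)\ll[K(y):K]\le N^{2g}$, so only $O(\log N)$ values of $\tau$ occur.
\end{proof}

\begin{prop}\label{prop:shallow}
There are $\gamma,\delta>0$ with the following property. Let $x$ be a torsion point of order $N$, and let $0\le R\le\delta\log N$. Then the proportion of $y\in\Orb(x)$ with $\ell_D(y)\ge R$ and $\ell_{D^\sharp}(y)\le\gamma R$ is $O(e^{-\delta R})$.
\end{prop}
\begin{proof}
We may assume that $R$, and hence $N$, is large. Put $\eps=e^{-R}$, $a=1/(m+1)$ and $\gamma=a/(2m)$, and let
\[
\Omega=\{w: d(w,D)\le2\eps,\ d(w,D^\sharp)\ge\eps^\gamma/2\}.
\]
Choose $f\colon A(\cc)\to[0,1]$, supported in $\Omega$ and with Lipschitz constant $O(1/\eps)$, such that $f(w)=1$ if $d(w,D)\le\eps$ and $d(w,D^\sharp)\ge\eps^\gamma$.

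We first show that, for every $w=\exp u$ and every unit vector $\xi$,
\begin{equation}\label{eq:line}
\int_0^1f(w+\exp t\xi)\,\mathrm dt\ll\eps^{\gamma}.
\end{equation}
Cut $[0,1]$ into intervals of length between $\eps^a/2$ and $\eps^a$. Suppose that one of them contains $t_0$ with $w+\exp t_0\xi\in\Omega$. Let $P$ be the Taylor polynomial of degree $m$ of $\sigma\mapsto\vartheta(u+(t_0+\eps^a\sigma)\xi)$. It approximates this function within $O(\eps)$ on $[-1,1]$. By \eqref{eq:jets}, it has a coefficient of size $\gg\eps^{m\gamma+ma}=\eps^{1-a/2}$. At the parameters $\sigma$ that correspond to points of $\Omega$ we have $|P(\sigma)|\ll\eps$. By the Remez inequality, these form a set of measure $\ll\eps^{a/(2m)}=\eps^\gamma$. This proves \eqref{eq:line}.

By Theorem~\ref{thm:serre}, $\Orb(x)$ is a disjoint union of sets $\{b^{c_0}y:b\in(\zz/N)^\times\}$. Let $\nu$ be the uniform probability measure on one of them. We show that $\nu$ is almost invariant in some direction $\xi$. For $\chi\in\zz^{2g}$, let $q(\chi)$ be the order of $\chi\cdot y\in\rr/\zz$. By the bound for Gauss sums, the sum of a primitive additive character modulo $q$ over a subgroup of $(\zz/q)^\times$ has absolute value at most $\sqrt q$. Hence the Fourier coefficients of $\nu$ satisfy $|\widehat\nu(\chi)|\ll q(\chi)^{-1/3}$.

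Put $Q=N^\eta$ with $\eta=1/(4g(6g+4))$. Call $\chi$ \emph{resonant} if $|\chi|_\infty\le Q$ and $q(\chi)\le Q^{6g+3}$. If there were $2g$ independent resonant vectors $\chi_i$, then $N\le|\det(q(\chi_i)\chi_i)|\ll N^{1/2}$, which is false. So some unit vector $\xi$ satisfies $\chi\cdot\xi=0$ for all resonant $\chi$.

Replace $f$ by its Fej\'er mean of degree $\lfloor Q\rfloor$, at the cost of an error $O(\eps^{-1}Q^{-1/2})$. The resonant terms are invariant under translation by $\exp t\xi$. The other terms contribute $O(Q^{2g}Q^{-2g-1})$ to the integral of any translate against $\nu$. Therefore
\[
\int f\,\mathrm d\nu=\int\!\!\int_0^1f(w+\exp t\xi)\,\mathrm dt\,\mathrm d\nu(w)+O(\eps^{-1}Q^{-1/2})\ll\eps^\gamma+\eps^{-1}N^{-\eta/2}.
\]
We may take $\delta=\min(\gamma,\eta/4)$.
\end{proof}

\subsection{Boundedly many exceptional conjugates}

\begin{thm}\label{thm:bounded}
There is an integer $s=s(A,D)$ with the following property. Let $(x_n)$ be a generic sequence of torsion points of $A$ such that each $K(x_n)/K$ is Galois. Then there are subsets $E_n\subseteq\Orb(x_n)$ with $\#E_n<s$ such that $\ell_D$ is uniformly integrable on $(\Orb(x_n)\setminus E_n)$.
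\end{thm}
\begin{proof}
Take $s,C_0,\kappa$ from Proposition~\ref{prop:deep}. Take $C_1$ from Proposition~\ref{prop:middle} with $\epsilon=\kappa/2$, and $\gamma,\delta$ from Proposition~\ref{prop:shallow}. Put
\[
\rho=\min(1,\delta/C_1),\qquad C_2=\max(2C_0,\,C_1,\,2/(\gamma\rho)).
\]
We may assume that the order $N_n$ of $x_n$ is large and that $\Orb(x_n)$ does not meet $D$. We split $\Orb(x_n)$ into three parts.

The first part consists of the points with $\ell_D\le C_2\ell_{D^\sharp}$. On it $\ell_D$ is uniformly integrable, by Lemma~\ref{lem:jets} and Corollary~\ref{cor:codim2}.

The second part consists of the points with $C_2\ell_{D^\sharp}<\ell_D\le C_1\log N_n$. Such a point with $R\le\ell_D<2R$ has $\ell_D\ge\rho R$ and $\ell_{D^\sharp}\le\gamma\rho R$, and moreover $\rho R\le\delta\log N_n$. By Proposition~\ref{prop:shallow}, these points contribute $O(Re^{-\delta\rho R})$ to the average of $\ell_D$. Summing over dyadic $R$ gives uniform integrability.

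The third part consists of the remaining points. There are at most $C_1N_n^{\kappa/2}$ of them, by Proposition~\ref{prop:middle}, and they satisfy $\ell_D-C_0\ell_{D^\sharp}\ge\ell_D/2$. Let $E_n$ be the set of those with $\ell_D>2[K(x_n):K]N_n^{-\kappa}$. All conjugates of $x_n$ are defined over $K(x_n)$, so $\#E_n<s$ by Proposition~\ref{prop:deep}. The rest of the third part contributes $O(N_n^{-\kappa/2})$ to the average of $\ell_D$.
\end{proof}

\part{Ih's conjecture for normal torsion points}\label{part2}

We return to an abelian variety $A$ of dimension $g\ge2$ over a totally real field $k$. In \S\ref{sec:asym} we examine the two hypotheses of the Main Theorem. In \S\ref{sec:logequi} we remove the exceptional conjugates and prove logarithmic equidistribution. The consequences for integral points are drawn in \S\ref{sec:main}.

\section{Asymmetric divisors and normal points}\label{sec:asym}

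An effective divisor with finite stabilizer is ample \cite[p.~60]{mumford}. So asymmetric divisors are ample.

\begin{prop}\label{prop:general}
\leavevmode
\begin{itemize}
\item[(i)] Let $D$ be a geometrically irreducible divisor on $A$, defined over $k$. If $D_{\overline k}$ has no birational automorphism except the identity, then $D$ is asymmetric.
\item[(ii)] Let $\mathcal L$ be very ample on $A$. The members of a dense open subset of $|\mathcal L|$ are irreducible and have no birational automorphism except the identity.
\end{itemize}
\end{prop}
\begin{proof}
(i) The stabilizer acts freely on $D$, so it is trivial. Hence every isogeny maps $D$ birationally onto its image. We have $D^\iota=D$. If $\alpha(D)=[q](D)$, then $([q]|_D)^{-1}\circ\alpha|_D$ is a birational automorphism of $D$, so $D\subseteq\ker(\alpha-[q])$. As $D$ is not a torsion coset, $\alpha=[q]$.

(ii) We work over $\cc$. A smooth member $D$ is irreducible with ample canonical bundle, so its birational automorphisms are automorphisms. The automorphisms of the variety $A$ that preserve $\mathcal L$ form a finite group, which acts faithfully on $|\mathcal L|$. So a general $D$ is preserved by no non-trivial automorphism of the variety $A$. If $g\ge3$, then $A$ is the Albanese variety of $D$ by the Lefschetz theorem. Every automorphism of $D$ then extends to $A$, and we are done.

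If $g=2$, the Lefschetz theorem shows that the kernel $P$ of $\operatorname{Jac}(D)\to A$ is connected. For very general $D$ we have $\operatorname{Hom}(P,A)=0$. Otherwise a nonzero class in the vanishing cohomology would be fixed by a subgroup of finite index of the monodromy group. By the Picard--Lefschetz formula it would be orthogonal to all vanishing cycles, which is impossible. So every automorphism of $D$ preserves $P$ and extends to $A$, and is therefore trivial. Having no non-trivial automorphism is an open condition on curves of genus at least two.
\end{proof}

\begin{prop}\label{prop:reduction}
Suppose that Ih's conjecture holds for the normal torsion points of all abelian varieties over $\qq$ and all divisors allowed in its statement. Then it holds in general.
\end{prop}
\begin{proof}
Pulling a counterexample back to the Weil restriction gives a counterexample $(B,D)$ with $B$ defined over $\qq$. Put $b=\dim B$. Let $x_0$ be an $S$-integral torsion point, killed by $N\ge2$. If $(x_1,\dots,x_{2b})$ is a basis of $B[N^j]$, then $(x_0,\dots,x_{2b})$ is normal. It is $S$-integral with respect to the pullback of $D$ from the first factor of $B^{2b+1}$. As $j$ varies, these bases are dense in $B(\cc)^{2b}$, as one sees from the integer matrices congruent to the identity modulo $N$. We obtain a Zariski dense set of normal $S$-integral torsion points.
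\end{proof}

\section{Logarithmic equidistribution of torsion}\label{sec:logequi}

Let $D$ be an irreducible ample divisor on $A_{\overline k}$, defined over a finite extension $K/k$. The next result describes the only way in which \eqref{eq:logequi} can fail for normal points.

\begin{thm}\label{thm:dichotomy}
Let $(x_n)$ be a generic sequence of normal torsion points for which \eqref{eq:logequi} fails at a place $v$. Then $v$ is archimedean. Let $\iota\colon y\mapsto\overline y$ be complex conjugation for an embedding $\overline k\subset\cc$ above $v$. There are a torsion coset $H\subset A^2$, a prime divisor $W\subset H$, an isogeny $\alpha$ and an integer $q\ge1$ such that:
\begin{itemize}
\item[(i)] $p_1(W)=D$, $p_2(W)=D^\iota$, and $qp_2=\alpha p_1$ on $H$, so that $\alpha(D)=[q](D^\iota)$;
\item[(ii)] for infinitely many $n$ there is $y_n\in\Orb(x_n)$ with $(y_n,\overline{y_n})\in H$.
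\end{itemize}
\end{thm}
\begin{proof}
The function $\lambda_v$ is $\mu_v$-integrable \cite{clt}. Each truncation $\min(\lambda_v,R)$ is continuous, and so satisfies \eqref{eq:logequi}. Hence \eqref{eq:logequi} holds for $\lambda_v$ as soon as $\lambda_v^+$ is uniformly integrable on $(\Orb(x_n))$. If $v$ is finite, $\lambda_v$ is bounded on the torsion points outside $D$, by Scanlon's theorem on the Tate--Voloch conjecture \cite{scanlon}; this is the argument of \cite[\S11]{djls}. So $v$ is archimedean, and $\ell_D$ is not uniformly integrable.

Each $K(x_n)/K$ is Galois. By Theorem~\ref{thm:bounded}, after passing to a subsequence, there are $c>0$ and $y_n\in\Orb(x_n)$ with $\ell_D(y_n)\ge c\,[K(x_n):K]$. Put $z_n=(y_n,\overline{y_n})$. As $k$ is totally real, $\overline{y_n}$ is conjugate to $x_n$ over $k$. As $x_n$ is normal, $K(z_n)=K(x_n)$. Hence, with $X=D\times D^\iota$,
\begin{equation}\label{eq:close}
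\ell_X(z_n)\ge c\,[K(z_n):K]-O(1).
\end{equation}

Passing to a further subsequence, we may assume that $(z_n)$ is generic in an irreducible subvariety $H\subseteq A^2$. By the Manin--Mumford theorem, $H$ is a torsion coset. Both $(y_n)$ and $(\overline{y_n})$ are generic in $A$, so $p_1(H)=p_2(H)=A$. On $H$ we have $\ell_X\ll\ell_{X\cap H}+1$. Thus \eqref{eq:close} and Corollary~\ref{cor:codim2} show that $X\cap H$ contains a prime divisor $W$ of $H$.

The fibers of $p_j|_H$ have dimension $\dim H-g$, so $\dim p_j(W)\ge g-1$. Therefore $p_1(W)=D$ and $p_2(W)=D^\iota$. Lemma~\ref{lem:graph} gives $qp_2=\alpha p_1$ on $H$, and $\alpha$ is surjective because $p_2|_H$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that \eqref{eq:logequi} fails, and apply Theorem~\ref{thm:dichotomy}. By asymmetry, $\alpha=[q]$ and $D^\iota=D$. Then $p_2-p_1$ takes a constant value $t\in A[q]$ on $H$, and $D+t=D$. So $t=0$, and $\overline{y_n}=y_n$ for infinitely many $n$. For these $n$, complex conjugation acts trivially on $k(y_n)=k(x_n)$. Every conjugate of $x_n$ is defined over this field, so $\Orb(x_n)\subset A(\rr)$. Since $A(\rr)$ is closed and has Haar measure zero, this contradicts equidistribution for continuous test functions.
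\end{proof}

\begin{prop}\label{prop:level}
In the situation of Theorem~\ref{thm:B}, the sequence $(x_n)$ is generic and is logarithmically equidistributed along $D$.
\end{prop}
\begin{proof}
The points are normal, since $k(x_n)=k(B[N_n])$. As $\End(B_{\overline k})=\zz$, every proper algebraic subgroup of $B^{2b}$ satisfies a non-trivial linear relation with integer coefficients. A basis of $B[N]$ satisfies such a relation only if $N$ divides all its coefficients. So $(x_n)$ is generic by the Manin--Mumford theorem.

Suppose that \eqref{eq:logequi} fails. Theorem~\ref{thm:dichotomy} gives an integer matrix $\alpha$ and $q\ge1$ with $\alpha(D)=[q](D^\iota)$, such that $q\,\overline{y_n}=\alpha y_n$ for infinitely many $n$. Each $y_n$ is again a basis of $B[N_n]$.

In case (i) we have $\alpha=\pm q$, so $q(\iota\mp1)$ kills $B[N_n]$ for infinitely many $n$. Then $\iota=\pm1$ on $H_1(B(\cc),\zz)$. This is impossible, because $\iota$ is antilinear on $\Lie B(\cc)$.

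In case (ii), let $E(y)$ be the alternating matrix of Weil pairings of the coordinates of $y$, written additively. We have $E(\overline y)=-E(y)$, so
\[
\alpha\,E(y_n)\,\alpha^{t}+q^2E(y_n)=0 .
\]
The conjugate matrices $E(x_n)$ satisfy the same relation. They form a generic sequence, so the relation holds for all alternating matrices. This means that $\bigwedge^2\alpha=-q^2$, so the product of any two eigenvalues of $\alpha$ is $-q^2$. As $2b\ge3$, the eigenvalues are all equal to $iq$ or all equal to $-iq$. This is impossible for a real matrix.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

The last step is the argument of \cite{bir} and \cite[\S12]{djls}.

\begin{prop}\label{prop:integral}
Let $D$ be an irreducible ample divisor on $A_{\overline k}$, and let $(x_n)$ be a generic sequence of torsion points that is logarithmically equidistributed along $D$. Then, for each $S$, only finitely many $x_n$ are $S$-integral with respect to $D$.
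\end{prop}
\begin{proof}
Suppose not. Passing to a subsequence, we may assume that all $x_n$ are $S$-integral. We work over $K$. Rigidify $L_0=\mathcal O(D)$, give it its canonical metrics, and let $\sigma$ be a section with divisor $D$. Put $\lambda_v=-\log\|\sigma\|_v$.

Enlarge $S$ so that, outside $S$, the model is an abelian scheme and $\lambda_v$ is the local height defined by the closure of $D$. For $v\notin S$ the function $\lambda_v$ then vanishes on $\Orb(x_n)$ and has integral zero. Torsion points have canonical height zero, so
\[
\sum_{v\in S}\frac{[K_v:\qq_v]}{\#\Orb(x_n)}\sum_{y\in\Orb(x_n)}\lambda_v(y)=0 .
\]
Letting $n\to\infty$, we obtain $\sum_v[K_v:\qq_v]\int\log\|\sigma\|_v\,\mathrm d\mu_v=0$, the sum being over all places.

Now apply the Mahler formula of Chambert-Loir and Thuillier \cite[Th\'eor\`eme~4.1]{clt} to the section $\sigma\otimes[-1]^*\sigma$, as in \cite[\S10]{djls}. It shows that this sum is a positive multiple of the canonical height of $D$ with respect to $L_0\otimes[-1]^*L_0$. By Zhang's theorem \cite{zhang}, that height vanishes only for torsion cosets. An ample divisor in dimension at least two is not a torsion coset, so we have a contradiction.
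\end{proof}

\begin{proof}[Proof of the Main Theorem]
Integrality with respect to $D$ implies integrality with respect to each component, so we may assume that $D$ is asymmetric. Suppose that the normal $S$-integral torsion points are Zariski dense. As $A_{\overline k}$ has only countably many closed subsets, they contain a generic sequence. By Theorem~\ref{thm:A} this sequence is logarithmically equidistributed along $D$, which contradicts Proposition~\ref{prop:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Propositions~\ref{prop:level} and~\ref{prop:integral}.
\end{proof}

\end{document}
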